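\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the central limit theorem for the binary sum-of-digits measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Emme and Hubert. Let $s_2$ be the binary sum of digits and let $\mu_a$ be the asymptotic distribution of $s_2(m+a)-s_2(m)$. The theorem says that if the digits $X_0,\dots,X_n$ of $a$ come from a fair coin, then $\mu_a$, rescaled by $\sqrt{n/2}$, almost surely converges to $\mathcal N(0,1)$. We look at the digits of $m$ that are flipped by the addition. For fixed $a$, each flip goes up or down with equal probability. For fixed $m$, each position is flipped independently with probability $\frac12$. The theorem then follows from the law of large numbers and one exact identity. No recurrence between the measures is used, and none of their moments is computed, not even the variance.
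\end{abstract}

\section{Introduction}

\subsection{Background}

Let $s_2(m)$ be the number of ones in the binary expansion of $m\in\N=\{0,1,2,\dots\}$. The effect of adding a fixed integer on $s_2$ is described by the densities
$$
\forall a\in\N,\ \forall d\in\Z,\quad
\mu_a(d)=\lim_{N\to+\infty}\frac1N\#\{m<N\mid s_2(m+a)-s_2(m)=d\}.
$$
Their existence is due to B\'esineau \cite{Bes}, and each $\mu_a$ is a probability measure on $\Z$. Emme and Prikhod'ko \cite{EP} related its variance to the number of blocks of digits of $a$.

Emme and Hubert \cite{EH1} proved that $\mu_a$ is asymptotically normal for a random $a$, and in \cite{EH2} they extended this to digits drawn from an ergodic measure. Both proofs write the characteristic function as a product of matrices and extract the asymptotics of every moment.

Two later methods apply to all integers with many blocks. Spiegelhofer and Wallner \cite{SW} obtain a local limit theorem from recurrences for the cumulants and an inductive approximation of the characteristic function; see also \cite{SS} for a variant that treats a block-counting function. Hosten, Janvresse and de la Rue \cite{HJR} work in any base. They build a $\phi$-mixing process and apply a normal approximation theorem of Sunklodas. These results come with error terms, which we do not seek here. They are normalized by $\Var(\mu_a)$, so to recover the theorem of \cite{EH1} one must also find the almost sure asymptotics of the variance.

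The work closest to ours is that of Tar\l{}owski \cite{Tar}. Starting from the recurrence between the measures, he writes $\mu_a$ as the convolution of $\mu_1$ with the law of a stopped simple random walk, and obtains the mean and variance from Wald's identities. For the central limit theorem he refers to \cite{HJR,SW}. His representation is also the starting point of Cheng's proof of Cusick's conjecture \cite{Che}.

\subsection{Results}

\begin{definition}
Let $\PP$ be the balanced Bernoulli measure on $\{0,1\}^\N$. For $X\in\{0,1\}^\N$ and $n\in\N$, put
$$
a_X(n)=\sum_{k=0}^nX_k2^k.
$$
Given $v>0$, we say that $X$ \emph{satisfies the central limit theorem with constant $v$} if the image of $\mu_{a_X(n)}$ under $d\mapsto d/\sqrt{vn}$ converges weakly to $\mathcal N(0,1)$ as $n\to+\infty$.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{EH1}.

\begin{theorem}[Emme--Hubert]\label{t.main}
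$\PP$-almost every $X\in\{0,1\}^\N$ satisfies the central limit theorem with constant $\frac12$.
\end{theorem}

\begin{remark}
For fixed $a$ the difference $s_2(m+a)-s_2(m)$ is bounded above, so the density of the integers $m$ for which it exceeds a given level is a finite sum of values $\mu_a(d)$. The conclusion can therefore be written
$$
\forall x\in\R,\quad
\lim_{n\to+\infty}\lim_{N\to+\infty}\frac1N
\#\left\{m<N\ \middle|\ \frac{s_2(m+a_X(n))-s_2(m)}{\sqrt{n/2}}\le x\right\}
=\int_{-\infty}^x\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt.
$$
\end{remark}

In \cite{EH1} the theorem is stated for a ``generic'' sequence and proved for almost every sequence. With a few more lines, our argument also covers every sequence that is generic in the sense of ergodic theory, meaning that each word of length $\ell$ occurs with frequency $2^{-\ell}$. In fact it gives the main result of \cite{EH2}, in the general form indicated in the remark that follows it there.

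\begin{theorem}[Emme--Hubert]\label{t.explicit}
Let $X\in\{0,1\}^\N$ be such that the limits
$$
F_i=\lim_{n\to+\infty}\frac1n\#\{k<n\mid X_k\ne X_{k+i}\}\qquad(i\ge1)
$$
exist and are not all zero. Then $X$ satisfies the central limit theorem with constant $v=\sum_{i\ge1}2^{-i}F_i$. In particular this holds with $v=\frac12$ for every generic point of $\PP$, since then every $F_i$ equals $\frac12$.
\end{theorem}

\subsection{Outline of the paper}

In Section \ref{s.measures} we perform the addition digit by digit. Up to a negligible term, $\mu_{a_X(n)}$ is the law of a sum of signs, one for each flipped digit. Subsection \ref{s.characteristic} shows that this sum is asymptotically normal whenever the number of flips obeys a law of large numbers. Subsection \ref{s.generic} proves that law for almost every $X$, which finishes the proof of Theorem \ref{t.main}. Subsection \ref{s.explicit} is needed only for Theorem \ref{t.explicit}.

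Several ingredients are known. Modelling $m$ by independent random digits is the setting of \cite{HJR}. Our sum of signs is essentially the stopped walk of \cite{Tar}, indexed by the position of the digit. Identity \eqref{e.wald} is a form of Wald's fundamental identity \cite{Wald}, and the way we use it is a classical device for martingale central limit theorems (see \cite{HH} for that theory). The step that we have not seen in earlier work on $\mu_a$ is Lemma \ref{l.flips}: when the roles of the two summands are exchanged, the number of flips is exactly binomial. This replaces the moment, cumulant and mixing estimates, as well as the study of the variance.

None of the cited results is assumed. The proof of Theorem \ref{t.main} uses only the strong law of large numbers for a fair coin, bounded convergence, and the theorems of Fubini, L\'evy and Slutsky.

\section{Measures $\mu_a$ and flipped digits}\label{s.measures}

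Let $X,Y\in\{0,1\}^\N$. We think of $X$ as the digits of $a$ and of $Y$ as the digits of $m$. The digits $Z_k\in\{0,1\}$ of the sum and the carries $c_k\in\{0,1\}$ are defined by
\begin{equation}\label{e.addition}
c_0=0,\qquad X_k+Y_k+c_k=Z_k+2c_{k+1}.
\end{equation}
The carry $c_k$ \emph{depends only on the digits $X_j$ and $Y_j$ with $j<k$}.

\begin{definition}
Let $\varepsilon_k\in\{0,1\}$ be the residue of $X_k+c_k$ modulo $2$, and put
$$
S_n=\sum_{k=0}^n\varepsilon_k(1-2Y_k),\qquad T_n=\sum_{k=0}^n\varepsilon_k.
$$
\end{definition}

By \eqref{e.addition}, $Z_k=Y_k$ if $\varepsilon_k=0$, and $Z_k=1-Y_k$ if $\varepsilon_k=1$. Thus $T_n$ counts the flipped digits, and $S_n=\sum_{k=0}^n(Z_k-Y_k)$.

Unless we say otherwise, $X$ is fixed and $Y$ is random with law $\PP$. Let $R$ be a random variable independent of $Y$ that takes the value $1-j$ with probability $2^{-j-1}$, for each $j\in\N$.

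\begin{lemma}\label{l.model}
For every $X$ and every $n$, the measure $\mu_{a_X(n)}$ is the law of $S_n+c_{n+1}R$.
\end{lemma}

\begin{proof}
Fix $Y_0,\dots,Y_n$ and consider the residue class $m=a_Y(n)+2^{n+1}q$, $q\in\N$. By \eqref{e.addition} we have $m+a_X(n)=a_Z(n)+2^{n+1}(q+c_{n+1})$, hence
$$
s_2(m+a_X(n))-s_2(m)=S_n+c_{n+1}\bigl(s_2(q+1)-s_2(q)\bigr).
$$
Now $s_2(q+1)-s_2(q)=1-j$ if and only if the expansion of $q$ ends with exactly $j$ ones, and such integers $q$ have density $2^{-j-1}$. So the asymptotic distribution of the left-hand side within this class is the conditional law of $S_n+c_{n+1}R$ given $Y_0,\dots,Y_n$. Averaging over the $2^{n+1}$ classes gives the lemma.
\end{proof}

\section{Central limit theorem}

\subsection{Characteristic function}\label{s.characteristic}

\begin{proposition}\label{p.criterion}
Let $X\in\{0,1\}^\N$ and $v>0$. If $T_n/n\to v$ in probability, then $X$ satisfies the central limit theorem with constant $v$.
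\end{proposition}

\begin{proof}
Let $|\theta|<\pi/2$. Given $Y_0,\dots,Y_{k-1}$, the value of $\varepsilon_k$ is known and $1-2Y_k$ is a fair sign. Hence
$$
\E\left(e^{i\theta\varepsilon_k(1-2Y_k)}(\cos\theta)^{-\varepsilon_k}\ \middle|\ Y_0,\dots,Y_{k-1}\right)=1.
$$
Take the product of these factors for $0\le k\le n$ and integrate over $Y_n,Y_{n-1},\dots,Y_0$, in this order. We get
\begin{equation}\label{e.wald}
\E\left(e^{i\theta S_n}(\cos\theta)^{-T_n}\right)=1.
\end{equation}

Fix $t\in\R$, put $\theta_n=t/\sqrt{vn}$, and take $n$ large enough that $|\theta_n|<\pi/2$. Since $(\cos\theta_n)^{-n}\to e^{t^2/(2v)}$ and $0\le T_n/n\le2$, the variables
$$
W_n=(\cos\theta_n)^{-T_n}=\bigl((\cos\theta_n)^{-n}\bigr)^{T_n/n}
$$
are uniformly bounded, and by hypothesis they converge to $e^{t^2/2}$ in probability. By \eqref{e.wald} and bounded convergence,
$$
\left|e^{t^2/2}\,\E\left(e^{i\theta_nS_n}\right)-1\right|
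=\left|\E\left(e^{i\theta_nS_n}\bigl(e^{t^2/2}-W_n\bigr)\right)\right|
\le\E\left|e^{t^2/2}-W_n\right|\underset{n\to+\infty}{\longrightarrow}0.
$$
By L\'evy's continuity theorem, $S_n/\sqrt{vn}$ converges in law to $\mathcal N(0,1)$. As $|c_{n+1}R|/\sqrt{vn}\le|R|/\sqrt{vn}\to0$, so does $(S_n+c_{n+1}R)/\sqrt{vn}$. We conclude with Lemma \ref{l.model}.
\end{proof}

\subsection{Number of flips in the generic case}\label{s.generic}

\begin{lemma}\label{l.flips}
For $\PP$-almost every $X$, we have $T_n/n\to\frac12$ for $\PP$-almost every $Y$.
\end{lemma}

\begin{proof}
Exchange the roles: fix $Y$ and let $X$ be random with law $\PP$. Given $X_0,\dots,X_{k-1}$, the values of $\varepsilon_0,\dots,\varepsilon_{k-1}$ and $c_k$ are known, and $\varepsilon_k\equiv X_k+c_k \pmod 2$ is a fair bit. So the $\varepsilon_k$ are independent fair bits. By the strong law of large numbers, $T_n/n\to\frac12$ for almost every $X$. This holds for every $Y$, and the lemma follows from Fubini's theorem applied to the Borel set $\{(X,Y)\mid T_n/n\to\frac12\}$.
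\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.flips}, almost every $X$ satisfies the hypothesis of Proposition \ref{p.criterion} with $v=\frac12$.
\end{proof}

\subsection{Number of flips for a prescribed sequence}\label{s.explicit}

To treat an individual sequence $X$, we replace Lemma \ref{l.flips} by Chebyshev's inequality.

\begin{proof}[Proof of Theorem \ref{t.explicit}]
By \eqref{e.addition}, the carry $c_{k+1}$ equals $X_k$ if $Y_k=X_k$, and equals $c_k$ otherwise. Hence $\E(c_{k+1}\mid Y_0,\dots,Y_{k-1})=\frac12(c_k+X_k)$, and by induction on $l\ge k$,
\begin{equation}\label{e.carry}
\E(c_l\mid Y_0,\dots,Y_{k-1})=2^{k-l}c_k+\sum_{i=1}^{l-k}2^{-i}X_{l-i}.
\end{equation}
Moreover $\varepsilon_l=|X_l-c_l|$, and the map $x\mapsto|X_l-x|$ is affine on $[0,1]$, with slope $\pm1$.

Set $X_j=0$ for $j<0$. Taking $k=0$ in \eqref{e.carry} gives $\E(c_l)=\sum_{i\ge1}2^{-i}X_{l-i}$. The weights $2^{-i}$ sum to $1$, so $\E(\varepsilon_l)=\sum_{i\ge1}2^{-i}|X_l-X_{l-i}|$. By dominated convergence,
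$$
\frac{\E(T_n)}n=\sum_{i\ge1}2^{-i}\,\frac1n\sum_{l=0}^n|X_l-X_{l-i}|
\underset{n\to+\infty}{\longrightarrow}\sum_{i\ge1}2^{-i}F_i=v.
$$
For $k\le l$, equation \eqref{e.carry} also gives
$$
|\Cov(\varepsilon_k,\varepsilon_l)|=|\Cov(c_k,c_l)|=2^{k-l}\Var(c_k)\le\tfrac14\,2^{k-l},
$$
so that $\Var(T_n)\le\frac34(n+1)$. By Chebyshev's inequality, $T_n/n\to v$ in probability, and Proposition \ref{p.criterion} applies.
\end{proof}

\end{document}
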